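\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Payoff Uncertainty Selects a Unique Biased-Belief Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The biased-belief equilibrium of Heller and Winter (2020) explains the direction of strategic misperceptions, but it admits a continuum of outcomes. We show that the continuum collapses when each player must use one distortion across a family of games. In two-player games with strategic complements, symmetric or not, and under three second-order conditions, a strong biased-belief equilibrium exists and its outcome is unique. This outcome is the same for every full-support distribution of the payoff state, however concentrated. In symmetric games with complements or substitutes, the belief of a single population is the unique solution of a differential equation with no distortion at the top. This determines the size of wishful thinking as well as its sign.
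\end{abstract}

\section{Introduction}

People often misjudge those with whom they interact, and the errors tend to run in the direction that they would like to be true. One explanation is that a mistaken belief commits its holder to a course of action, and that the opponent's response can more than repay the cost of the mistake. Heller and Winter (2020, henceforth HW) build an equilibrium concept on this explanation. In a biased-belief equilibrium (BBE) each player has a function that turns the opponent's action into a perceived action. He best-replies to the perceived action, and he could not earn more with another function.

HW show that stable biases are wishful in games with strategic complements and in games with strategic substitutes. Their theory determines neither the size of the bias nor the outcome. With complements, essentially every undominated and individually rational profile in which both players overinvest is an equilibrium outcome, even under their strongest concept. The reason is that a belief function is exercised at a single action, so the rest of it is free to serve as a threat.

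In this paper we ask which of these beliefs can persist when a way of perceiving others has to serve in more than one game.

\paragraph{Solution Concept}
Payoffs depend on a state, such as a common cost or demand shock. Players see the state when they play, but their belief functions do not depend on it. We apply HW's definitions to expected payoffs. As in HW, incumbents may have any continuous monotone belief, including kinked and blind ones, and deviators may have any continuous belief.

\paragraph{Main Results}
Our first main result (Proposition \ref{p:main}) concerns games with strategic complements, which may be asymmetric and nonlinear. Suppose that the state has full support on an interval that contains states in which no investment is dominant and states in which full investment is dominant. Under three second-order conditions, a strong BBE exists and all strong BBE have the same outcome in every state. The distribution of the state plays no role. In particular, it may put probability $1-\varepsilon$ on one game, and then the result selects a single point from HW's continuum for that game.

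Our second main result (Proposition \ref{p:sym}) identifies the belief in symmetric games, with either complements or substitutes. It is the solution of a first-order differential equation that perceives the highest action correctly. In a leading class of games, a player whose opponent invests $z\in[0,1]$ perceives
\[
z+\int_z^1\exp\Big(-\int_z^u\frac{dv}{k(v)}\Big)du,
\]
where $k$ is the marginal externality divided by the curvature of the cost of investment. With complements, and with states in which zero investment is dominated, this prediction holds even for monotone weak BBE, and hence for HW's main concept.

\paragraph{Additional Results}
In symmetric games with complements, gradual selection among smooth beliefs converges to the same function (Proposition \ref{p:dyn}). In linear Cournot competition the unique symmetric prediction is that each firm perceives two thirds of its rival's output.

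\paragraph{Empirical Predictions}
In the leading class, wishful thinking grows with the externality and falls with the curvature of costs. In symmetric games it vanishes as the opponent's investment approaches its maximum. With complements it improves on Nash equilibrium but stops short of efficiency, except possibly in extreme states.

\paragraph{Structure}
Section 2 reviews earlier work and Section 3 sets up the model. Section 4 contains the main results, Section 5 treats dynamics, and Section 6 concludes. The longer proofs are in the appendix.

\section{Related Literature and Contributions}

We build on HW and on the indirect evolutionary approach (e.g., Dekel, Ely, and Yilankaya, 2007). Unique predictions in this literature usually come from restricting the bias to one parameter, as in Fershtman and Judd (1987), Heifetz, Shannon, and Spiegel (2007), and Berman and Heller (2020). We impose no functional form. G\"uth and Napel (2006) and He and Libgober (2020) also evaluate one trait across several games. The latter ask when misspecified models can invade a correctly specified population, whereas we determine the stable bias. Gudmundsson and Hougaard (2025) study commitment to reaction functions under complete information.

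The idea that uncertainty disciplines a schedule by making all of it relevant is not ours. It appears in Robson (1981) and Turnbull (1983), and it is central to the supply-function equilibrium of Klemperer and Meyer (1989). In biology, McNamara, Gasson, and Houston (1999) and Ito et al.\ (2017) use heterogeneity and noise to reduce the set of stable response rules. Uncertainty alone typically leaves a family of solutions to a differential equation. Klemperer and Meyer obtain uniqueness in a symmetric linear model, and Holmberg (2008) obtains it from capacity constraints and a price cap. Our contribution is a selection theorem for biased beliefs that covers nonlinear and asymmetric games. Its boundary conditions are derived from equilibrium, and smoothness of beliefs is a conclusion.

Several of our tools are adapted from elsewhere. Dominance regions play a role similar to the one they have in global games (Carlsson and van Damme, 1993; Frankel, Morris, and Pauzner, 2003), although our players have no private information. Deriving differentiability from incentive constraints follows Mailath (1987), and our monotonicity lemma is in the spirit of Milgrom and Shannon (1994). The comparison of two solutions resembles arguments for asymmetric auctions (Lizzeri and Persico, 2000). Existence uses Wa\.zewski's shooting principle (see Conley, 1978); we prove the version that we need.

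\section{Model}

\subsection{Underlying Games}

Two players, $i\in\{1,2\}$ and the opponent $j$, choose investments in $[0,1]$. A state $\theta\in\Omega=[\theta_-,\theta_+]$ is drawn from a distribution $F$, which may have atoms. Player $i$ earns $\pi_i(x,y,\theta)$ when he plays $x$ and the opponent plays $y$. Each $\pi_i$ is three times continuously differentiable on a neighborhood of $[0,1]^2\times\Omega$, and
\[
\partial_{xx}\pi_i<0,\qquad \partial_y\pi_i>0,\qquad \partial_{x\theta}\pi_i>0,\qquad
\partial_x\pi_i(0,y,\theta_-)<0<\partial_x\pi_i(1,y,\theta_+)\ \text{ for all }y.
\]
Thus payoffs are strictly concave, externalities are positive, higher states encourage investment, and the extreme states have dominant actions. The family has \emph{strategic complements} if $\partial_{xy}\pi_i>0$ for both players, and \emph{strategic substitutes} if $\partial_{xy}\pi_i<0$ for both. A single game can be embedded in such a family by adding $\theta x$ to each payoff.

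Let $B_i(b,\theta)$ be the best reply to the action $b$. The set of \emph{undominated} actions is the interval $D_i(\theta)=B_i([0,1],\theta)$. Let $\Theta_i(x,b)$ be the unique state that solves $\partial_x\pi_i(x,b,\theta)=0$. It is increasing in $x$. It is decreasing in $b$ with complements and increasing in $b$ with substitutes. For $0<x<1$ we have $B_i(b,\theta)=x$ iff $\theta=\Theta_i(x,b)$.

\subsection{Weak and Strong BBE}

A \emph{biased belief} is a continuous function $\psi_i:[0,1]\to[0,1]$. It is \emph{monotone} if it is nondecreasing. A profile $s$ is an equilibrium of the \emph{biased game} in state $\theta$ if $s_i=B_i(\psi_i(s_j),\theta)$ for both players. An \emph{outcome} of $(\psi_1,\psi_2)$ is a Borel function $s(\theta)$ that selects such an equilibrium in every state.

\begin{defn}
Let $\psi_1,\psi_2$ be monotone and let $s$ be an outcome of them. The pair $(\psi,s)$ is a \emph{strong BBE} if, for each player $i$ and each biased belief $\psi_i'$, every outcome $s'$ of $(\psi_i',\psi_j)$ satisfies
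\[
\int\pi_i(s_i'(\theta),s_j'(\theta),\theta)\,dF\le\int\pi_i(s_i(\theta),s_j(\theta),\theta)\,dF .
\]
It is a \emph{monotone weak BBE} if, for each $i$ and $\psi_i'$, some outcome satisfies this inequality.
\end{defn}

With a single state these are HW's definitions. Their main concept lies between the two, and they show that strong BBE is the counterpart of evolutionary stability (their Proposition 10).

\subsection{Regular Games}

A point $(s_1,s_2,\theta)\in[0,1]^2\times\Omega$ is \emph{active} if for each $i$ there is a belief $b_i\in[0,1]$ with $\Theta_i(s_i,b_i)=\theta$. This belief is unique. At active points define
\[
\mu_i=-\frac{\partial_x\pi_i}{\partial_y\pi_i}(s_i,s_j,\theta),\quad
\rho_i=-\frac{\partial_{xy}\pi_i}{\partial_{xx}\pi_i}(s_i,b_i,\theta),\quad
\tau_i=-\frac{\partial_{x\theta}\pi_i}{\partial_{xx}\pi_i}(s_i,b_i,\theta),\quad
M_i=\frac{\mu_i}{\rho_j}.
\]
Here $\mu_i$ is the slope of $i$'s indifference curve, while $\rho_i$ and $\tau_i>0$ are the slopes of his best reply in the belief and in the state. These functions, and $b_i$, extend smoothly to a neighborhood of the active points.

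We write $M_i$ in the coordinates $(x,b,\theta)=(s_i,b_j,\theta)$. Let $V_i(x,b,\theta)=\pi_i(x,B_j(b,\theta),\theta)$ be $i$'s payoff when he plays $x$ and is perceived as playing $b$. At active points, where we differentiate $B_j$ through its first-order condition,
\begin{equation}\label{e:V}
\partial_bV_i=\rho_j\,\partial_y\pi_i,\qquad \partial_xV_i=-M_i\,\partial_bV_i .
\end{equation}
So $M_i$ is the rise in perceived investment that just compensates $i$ for one more unit of real investment.

\begin{defn}
A family with complements is \emph{regular} if the following hold at active points.
\begin{itemize}
\item[(R1)] $\rho_j\,\partial_\theta M_i<0$.
\item[(R2)] If $\mu_1>0$ and $\mu_1\mu_2=1$, then $\mu_1\mu_2$ has a positive derivative in the direction $(ds_1,ds_2,d\theta)=(1,\mu_1,0)$.
\item[(R3)] If $b_j=s_i$ and $M_i=1$, then $M_i$ has a negative derivative in the direction $(dx,db,d\theta)=(\tau_i,\tau_i,1)$.
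\end{itemize}
A family with substitutes is \emph{regular} if (R1) holds and $|\partial_{xy}\pi_i|<|\partial_{xx}\pi_i|$.
\end{defn}

Condition (R1) is the Spence--Mirrlees condition. Condition (R2) is the second-order condition for Pareto efficiency at a tangency of indifference curves. Condition (R3) says that a belief that makes a player act as a Stackelberg leader in one state is too low for this purpose in slightly higher states.

\begin{example}[Regular families]\label{x:reg}
The following families are regular (see Appendix \ref{a:reg}).
\begin{enumerate}
\item Input games: $\pi_i=(\theta+\alpha_i)x-\kappa_ix^2/2+c_ixy+e_iy$, with $\kappa_i,c_i,e_i>0$, $2c_i^2<\kappa_ie_i$, and $\Omega$ large enough.
\item Arbitrary functional forms with weak enough interaction: $\pi_i=v_i(x,\theta)+\varepsilon w_i(x,y)$ for small $\varepsilon>0$. Here $v_i$ satisfies our assumptions other than the one on $\partial_y$, $\partial_yw_i>0$, and $\partial_{xy}w_1,\partial_{xy}w_2$ have the same strict sign.
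\end{enumerate}
\end{example}

\section{Main Results}

\subsection{Preliminary Result: Optimality State by State}

Given $\psi_j$, let
\[
r_j(x,\theta)=B_j(\psi_j(x),\theta),\quad W_i(x,\theta)=\pi_i(x,r_j(x,\theta),\theta),\quad
X_i(\theta)=\operatorname*{argmax}_{x\in D_i(\theta)}W_i(x,\theta).
\]
The set $X_i(\theta)$ contains the actions to which $i$ would commit if he could choose a separate belief for state $\theta$. He cannot do so, but in equilibrium this restriction costs him nothing. Formally:

\begin{prop}\label{p:expost}
Let $\psi_1,\psi_2$ be monotone and let $s$ be an outcome of them.
\begin{enumerate}
\item $(\psi,s)$ is a strong BBE iff $s_i(\theta)\in X_i(\theta)$ for both players and $F$-almost every $\theta$.
\item Suppose that the family has complements and is regular, and that $F$ has support $[\theta_*,\theta_+]$ with $B_i(0,\theta_*)>0$ for both players. Then every monotone weak BBE is strong.
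\end{enumerate}
\end{prop}

The proofs are in Appendices \ref{a:expost} and \ref{a:weak}. Part 1 shows that only the support of $F$ matters.

\subsection{Games with Strategic Complements}

Our first main result shows that the outcome is unique, and describes it. Formally:

\begin{prop}\label{p:main}
Let the family have strategic complements and be regular. There is a continuous nondecreasing function $s^*:\Omega\to[0,1]^2$ such that, for every $F$ with support $\Omega$, a strong BBE exists and every strong BBE has outcome $s^*$. Moreover, there are states $\theta_0\le\theta_1$ such that in every strong BBE:
\begin{enumerate}
\item For $\theta\le\theta_0$, both players choose their lowest undominated actions, and at least one of these is zero.
\item For $\theta_0<\theta<\theta_1$, both actions are interior and
\[
(1-\mu_1\mu_2)\frac{ds_i^*}{d\theta}=\tau_i+\mu_j\tau_j .
\]
Beliefs are strictly wishful, $\psi_i(s_j^*)>s_j^*$, and continuously differentiable, with $\psi_i'(s_j^*)=M_j>0$. The profile $s^*(\theta)$ is Pareto dominated by nearby undominated profiles.
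\item For $\theta\ge\theta_1$, one player chooses his highest undominated action and the other best-replies to it.
\item In every state, each player earns at least his undominated Stackelberg payoff, $\max_{x\in D_i(\theta)}\pi_i(x,B_j(x,\theta),\theta)$, and hence at least his payoff in any Nash equilibrium.
\end{enumerate}
\end{prop}

\begin{proof}[Sketch of Proof (formal proof in Appendix \ref{a:main})]
State-by-state optimality makes the outcome monotone and, by (R2), continuous. As the state varies, every action is therefore played, and the opponent's belief must be tangent there to the player's indifference curve. This gives the differential equation. It leaves one free parameter, the state $\theta_0$ after which both players invest.

An equilibrium with an earlier $\theta_0$ gives both players strictly more than one with a later $\theta_0$, and single crossing preserves this ranking as the state rises. But the earlier equilibrium ends in a phase in which one player earns only his Stackelberg payoff, which he can guarantee in any equilibrium. So there is at most one equilibrium value of $\theta_0$.

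For existence, a start that is too late makes a bias turn negative. A start that is too early pushes a belief out of $[0,1]$ or makes the path turn back. Some intermediate start lies on the boundary between the two failures, and it yields an equilibrium.
\end{proof}

Parts 1, 3 and 4 show that $\theta$ lies in the middle phase whenever zero is dominated for both players and neither player's highest undominated action is an undominated Stackelberg strategy. The proposition also applies to arbitrarily small perturbations of a single game.

\begin{cor}
Under the assumptions of Proposition \ref{p:main}, let $F$ put probability $1-\varepsilon$ on a state $\hat\theta$, and spread the remaining $\varepsilon>0$ with full support on $\Omega$. Every strong BBE prescribes $s^*(\hat\theta)$ in that state, whatever $\varepsilon$ and the spread are.
\end{cor}

\subsection{Symmetric Games}

Let $\pi_1=\pi_2=\pi$ and drop the player indices. A BBE is \emph{symmetric} if $\psi_1=\psi_2$ and $s_1=s_2$, as in a single population. Let $\Phi(z,b)$ be the value of $M$ at the point $s_1=s_2=z$, $\theta=\Theta(z,b)$:
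\[
\Phi(z,b)=\frac{\partial_x\pi(z,z,\theta)}{\partial_y\pi(z,z,\theta)}\cdot\frac{\partial_{xx}\pi(z,b,\theta)}{\partial_{xy}\pi(z,b,\theta)} .
\]
The \emph{canonical belief} $\psi^*$ is the solution of
\begin{equation}\label{e:can}
\psi'(z)=\Phi(z,\psi(z)),\qquad \psi(1)=1 .
\end{equation}
With both complements and substitutes, $\Phi$ has the sign of $b-z$. Hence $\psi(z)-z$ has slope $-1$ whenever it vanishes. Solving backward from $z=1$, we find that $\psi^*$ exists on $[0,1]$, is strictly increasing, and satisfies $z<\psi^*(z)<1$ for $z<1$.

Our second main result shows that this is the only stable belief. Its second part needs only the upper dominance region. Formally:

\begin{prop}\label{p:sym}
Let the family be symmetric and regular. In each state the equation $\sigma=B(\psi^*(\sigma),\theta)$ has a unique solution $\sigma^*(\theta)$.
\begin{enumerate}
\item With complements and support $\Omega$, every strong BBE has $\psi_1=\psi_2=\psi^*$.
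\item Let $F$ have support $[\theta_*,\theta_+]$, where $\max\{\Theta(0,0),\Theta(0,1)\}<\theta_*<\Theta(1,1)$. Then $\psi^*$ and $\sigma^*$ form a symmetric strong BBE. With complements every symmetric monotone weak BBE, and with substitutes every symmetric strong BBE, has outcome $\sigma^*$ almost surely and belief $\psi^*$ on $[\sigma^*(\theta_*),1]$.
\end{enumerate}
\end{prop}

\begin{proof}[Sketch of Proof (formal proof in Appendix \ref{a:sym})]
Tangency gives the differential equation. A stable belief is wishful and cannot exceed the highest action, which gives the boundary condition.
\end{proof}

\begin{example}[The size of wishful thinking]
Let $\pi=\theta x-C(x)+cxy+\varphi(y)$ be regular, and put $k(z)=(cz+\varphi'(z))/C''(z)$. Then $\Phi(z,b)=(b-z)/k(z)$, so
\[
\psi^*(z)=z+\int_z^1\exp\Big(-\int_z^u\frac{dv}{k(v)}\Big)du .
\]
The bias increases with $k$. Given $k$, it depends neither on the strength nor on the sign of the interaction $c$.
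\end{example}

\begin{example}[Cournot competition]\label{x:cournot}
Let actions be quantities, $\pi=x(\theta-x-y)$, and let $F$ have support $[0,1]$. The externality vanishes at $x=0$, so this family is outside our assumptions. However, the proofs of Proposition \ref{p:expost}(1) and of Lemma \ref{l:smooth} below apply unchanged.

Consider a symmetric strong BBE with quantity $q(\theta)$. If $\psi(0)>0$, then nobody produces in small positive states, and producing $\theta/2$ would be profitable. So $\psi(0)=0$ and $\theta=2q+\psi(q)$. The belief cannot vanish on an interval $[0,z]$, since a firm facing an unresponsive rival best-replies, which would give $\psi(q)=q$ there. Lemma \ref{l:smooth} now gives $q\psi'(q)=2(q-\psi(q))$, that is, $(q^2\psi)'=2q^2$. Therefore
\[
\psi(q)=\tfrac23q,\qquad q(\theta)=\tfrac38\theta .
\]
This is an equilibrium, because $W=x(\theta/2-2x/3)$ peaks at $3\theta/8$. The quantity lies between the Nash quantity $\theta/3$ and the quantity $2\theta/5$ of Fershtman and Judd (1987).

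Symmetry cannot be dropped here. Against $\psi_j(x)=\gamma_jx$, firm $i$'s optimum is $\theta/(2(2-\gamma_j))$. Substitution shows that all $\gamma_1,\gamma_2\in[0,1]$ with $\frac1{2-\gamma_1}+\frac1{2-\gamma_2}=\frac32$ give a strong BBE.
\end{example}

\section{Additional Results: Gradual Selection}

In this section we show that small smooth mutations also lead to the canonical belief. Consider a symmetric family with complements, and let $F$ have a continuous positive density. Suppose that the incumbents have a continuously differentiable monotone belief $\psi$ with $\max\rho\cdot\max\psi'<1$, so that equilibria are unique. A mutant has the belief $\psi+\varepsilon\eta$, where $\eta$ is smooth and is supported on interior actions at which $0<\psi<1$.

In the state $\theta=\Theta(z,\psi(z))$, the mutant's action changes at the rate $\rho\eta/(1-\rho^2\psi'^2)$. His payoff changes by $\rho\,\partial_y\pi\,(\psi'-\Phi)$ per unit of his action. Since $d\theta=(1-\rho\psi')\,dz/\tau$, the derivative of his expected payoff at $\varepsilon=0$ is
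\[
\int_0^1\eta(z)\,\frac{F'(\theta)\,\rho^2\,\partial_y\pi}{\tau(1+\rho\psi')}\,\big[\psi'(z)-\Phi(z,\psi(z))\big]\,dz .
\]
Selection thus raises the perception of $z$ exactly when $\psi'(z)>\Phi(z,\psi(z))$. Following the adaptive dynamics of function-valued traits (Dieckmann, Heino, and Parvinen, 2006), we consider paths that move in this direction. We allow any speed that is bounded away from zero. Formally:

\begin{prop}\label{p:dyn}
Let $\psi:[0,1]\times[0,\infty)\to[0,1]$ be continuously differentiable and nondecreasing in $z$. Suppose that
\[
\partial_t\psi=a(z,t)\,[\partial_z\psi-\Phi(z,\psi)]
\]
for a continuous function $a\ge a_0>0$. Then $\psi(\cdot,t)$ converges to $\psi^*$ uniformly and exponentially fast.
\end{prop}

\begin{proof}
We have $\Phi(1,b)<0$ for $b<1$, $\Phi(1,1)=0$, and $\partial_b\Phi(1,1)>0$. So $\Phi(1,b)\le-c(1-b)$ for some $c>0$. As $\partial_z\psi\ge0$, the equation at $z=1$ gives $1-\psi(1,t)\le e^{-a_0ct}$.

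Put $d=\psi-\psi^*$, and let $\Lambda$ be a Lipschitz constant of $\Phi$. Then $|\partial_td-a\,\partial_zd|\le a\Lambda|d|$. For $t\ge1/a_0$, follow a solution of $\dot z=-a$ backward in time from $(z,t)$. It reaches $z=1$ at a time no earlier than $t-1/a_0$. Along it $|\dot d|\le\Lambda|\dot z|\,|d|$, so Gronwall's inequality gives $|d(z,t)|\le e^\Lambda e^{-a_0c(t-1/a_0)}$.
\end{proof}

Such paths exist. Let $\phi(\cdot\,;u)$ solve the differential equation in (\ref{e:can}) with $\phi(u;u)=u$. Then $\phi(z;Z(z+t))$, with $Z(u)=1-\max\{1-u,0\}^2$, is a path with $a\equiv1$. The choice $Z(u)=\min\{u,1\}$ gives a piecewise smooth path that starts from undistorted beliefs and reaches $\psi^*$ at $t=1$.

\section{Conclusion}

When a belief function must serve across games, its off-path threats become on-path behavior. In regular games with strategic complements this leaves exactly one outcome, and in symmetric games it determines the bias at every action that is played.

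The results have limits. The selected outcome does not depend on the distribution of the state, but it does depend on how the state enters payoffs. For asymmetric games we treat only complements and strong BBE, and Example \ref{x:cournot} shows that uniqueness can fail with substitutes and two populations. Proposition \ref{p:dyn} concerns smooth paths of a homogeneous population. Private shocks, and the games with opposing differences in which HW find pessimism, remain open.

\appendix
\section{Proofs}

We repeatedly use the following observation.
\begin{itemize}
\item[(F)] If $x\in X_i(\theta)$ and $r_j(\cdot,\theta)$ equals a constant $y$ near $x$ in $D_i(\theta)$, then $x=B_i(y,\theta)$.
\end{itemize}
It holds because $\pi_i(\cdot,y,\theta)$ is strictly concave and its maximizer lies in $D_i(\theta)$. Also, $X_i$ has a closed graph, by Berge's theorem.

\subsection{Proof of Proposition \ref{p:expost}(1)}\label{a:expost}

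After any deviation of player $i$, an equilibrium in state $\theta$ has the form $(x,r_j(x,\theta))$ with $x\in D_i(\theta)$. This proves sufficiency.

For necessity, let $x^*(\theta)=\max X_i(\theta)$, which is Borel, and let $y^*(\theta)=r_j(x^*(\theta),\theta)$. For each $n$, choose a nondegenerate closed interval inside each of the intervals $((m-1)/n,m/n)$, $m=1,\dots,n$. Choose them so that their union $J_n$ contains $y^*(\theta)$ with probability at most $2^{-n}$. Let $\psi^n$ be a continuous belief that is the identity outside $J_n$ and takes both values $0$ and $1$ on each chosen interval. Let $w_n(\theta)$ be $i$'s highest equilibrium payoff under $(\psi^n,\psi_j)$. It is attained by a Borel outcome, by the measurable maximum theorem.

By Borel--Cantelli, for almost every $\theta$ we have $y^*(\theta)\notin J_n$ for all large $n$. Fix such a state. If $r_j(\cdot,\theta)$ is constant near $x^*$ in $D_i(\theta)$, then $x^*=B_i(y^*,\theta)$ by (F). So $(x^*,y^*)$ is an equilibrium for large $n$.

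Otherwise, let $N$ be any interval that is a neighborhood of $x^*$ in $D_i(\theta)$. Its image under $r_j(\cdot,\theta)$ is a nondegenerate interval, which for large $n$ contains one of the chosen intervals. The continuous map $x\mapsto B_i(\psi^n(r_j(x,\theta)),\theta)$ then takes both endpoints of $D_i(\theta)$ as values on $N$, so it has a fixed point in $N$.

In both cases $w_n(\theta)\to W_i(x^*(\theta),\theta)$. By bounded convergence, the incumbent's expected payoff is at least $\int W_i(x^*(\theta),\theta)\,dF$. Since $W_i(s_i(\theta),\theta)\le W_i(x^*(\theta),\theta)$ in every state, equality holds almost surely. \qed

\subsection{Three Lemmas}

\begin{lem}\label{l:smooth}
On an open interval of states, let $x(\theta)\in X_i(\theta)$ be continuous, strictly increasing, and interior to $D_i(\theta)$, with $0<r_j(x(\theta),\theta)<1$. Then $\psi_j$ is continuously differentiable on the range of $x(\cdot)$, and $\psi_j'(x)=M_i(x,\psi_j(x),\theta)$ at $x=x(\theta)$.
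\end{lem}

\begin{proof}
Take nearby states $\theta<\theta'$, with actions $x<x'$ and perceptions $b=\psi_j(x)$ and $b'=\psi_j(x')$. Both actions are undominated in both states, so
\[
V_i(x',b',\theta)\le V_i(x,b,\theta),\qquad V_i(x',b',\theta')\ge V_i(x,b,\theta').
\]
By the mean value theorem and (\ref{e:V}), the quotient $(b'-b)/(x'-x)$ lies between two values of $M_i$ at nearby points. Let the two states approach each other.
\end{proof}

In the next two lemmas the family has complements and is regular. At active points put
\[
G_i=\partial_\theta V_i=\partial_\theta\pi_i+\tau_j\,\partial_y\pi_i .
\]

\begin{lem}\label{l:indiff}
Fix $\theta$. Let $x<\bar x$ lie in $D_i(\theta)$ and let $y,\bar y$ lie in $D_j(\theta)$. Suppose that $\pi_i(x,y,\theta)=\pi_i(\bar x,\bar y,\theta)$ and $x\ge B_i(y,\theta)$. Then $y<\bar y$, both profiles are active, and:
\begin{enumerate}
\item[(a)] $G_i$ is strictly larger at $(\bar x,\bar y)$ than at $(x,y)$.
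\item[(b)] If $\pi_j(\bar y,\bar x,\theta)\le\pi_j(y,x,\theta)$, then $\mu_i>0$ and $\mu_i\mu_j>1$ at $(\bar x,\bar y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Omit $\theta$, and let $u$ be the common payoff. As $\pi_i(\cdot,y)$ is strictly decreasing on $[x,\bar x]$, we have $y<\bar y$. The interior points of $[x,\bar x]\times[y,\bar y]$ are active, and so are the others, by closedness.

For $\xi\in[x,\bar x]$, concavity gives $\pi_i(\xi,y)\le u\le\pi_i(\xi,\bar y)$. So an indifference curve $y(\xi)\in[y,\bar y]$, with slope $\mu_i$, joins the two profiles. On it $\mu_i\ge0$. Otherwise, at some $\xi>x$, concavity would give $u=\pi_i(\xi,y(\xi))>\pi_i(x,y(\xi))\ge u$.

In the coordinates $(x,b)$ the curve has slope $M_i$. By (\ref{e:V}) and (R1), the derivative of $G_i$ along it is
\[
\partial_{x\theta}V_i+M_i\,\partial_{b\theta}V_i=-\partial_bV_i\;\partial_\theta M_i>0 .
\]
This proves (a).

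For (b), let $g(\xi)=\pi_j(y(\xi),\xi)$, so that $g'=(1-\mu_i\mu_j)\,\partial_y\pi_j$. By (R2), $g''<0$ at every zero of $g'$. Hence once $g'$ is nonpositive, it is negative at all later points. Since $g(\bar x)\le g(x)$, the derivative is nonpositive somewhere in $(x,\bar x)$. So $g'(\bar x)<0$.
\end{proof}

\begin{lem}\label{l:max}
Let $\psi_j$ be monotone.
\begin{enumerate}
\item[(a)] If $x\in X_i(\theta)$ and $y=r_j(x,\theta)$, then $x\ge B_i(y,\theta)$, with equality if $y\in\{0,1\}$.
\item[(b)] If $r_j(x,t)=1$ for some $x\le B_i(1,t)$, then $X_i(\theta)=\{B_i(1,\theta)\}$ for all $\theta\ge t$.
\item[(c)] If $\theta<\theta'$, $\bar x\in X_i(\theta)$ and $x\in X_i(\theta')$, then $\bar x\le x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $x<B_i(y,\theta)$, moving up to $B_i(y,\theta)$ is a better reply and does not lower the opponent's action. If $y=0$, moving down to $B_i(0,\theta)$ leaves that action unchanged. If $y=1$, then $x\le B_i(1,\theta)$ because $x$ is undominated.

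(b) The profile $(B_i(1,\theta),1)$ is attainable, and it is the unique maximizer of $\pi_i(\cdot,\cdot,\theta)$.

(c) Suppose that $x<\bar x$, and let $t\in[\theta,\theta']$. The endpoints of $D_i$ are nondecreasing, so both actions lie in $D_i(t)$. By (b), $r_j(\bar x,t)<1$. By (a) and monotonicity in the state, $x\ge B_i(r_j(x,t),t)$. Put $\Delta(t)=W_i(\bar x,t)-W_i(x,t)$.

At a zero of $\Delta$, Lemma \ref{l:indiff} applies and gives $r_j(\bar x,t)>0$. So the derivative of $W_i(\bar x,\cdot)$ equals $G_i$ at the upper profile. The one-sided derivatives of $r_j(x,\cdot)$ are $\tau_j$ or $0$, so those of $W_i(x,\cdot)$ are at most $G_i$ at the lower profile. Thus $\Delta$ has positive one-sided derivatives at each of its zeros. This contradicts $\Delta(\theta)\ge0\ge\Delta(\theta')$.
\end{proof}

\subsection{Proof of Proposition \ref{p:expost}(2)}\label{a:weak}

We construct deviations whose equilibria are unique and nearly optimal. By Lemma \ref{l:max}(c) and the closed graph, $x^*(\theta)=\max X_i(\theta)$ is nondecreasing and right-continuous. Extend it by $1$ above $\theta_+$. For $\theta\ge\theta_*$ put
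\[
x_n(\theta)=\min\Big\{B_i(1,\theta),\ n\int_\theta^{\theta+1/n}x^*(t)\,dt\Big\},\qquad y_n(\theta)=r_j(x_n(\theta),\theta).
\]
Both functions are positive, continuous and nondecreasing. Also $x_n(\theta)\in D_i(\theta)$, and $x_n\to x^*$ pointwise. The function $y_n$ increases strictly until it first reaches $1$, at a state $\theta^n$. From then on $x_n=B_i(1,\cdot)$, by Lemma \ref{l:max}(b).

Let $b_n(\theta)=\min\{b\in[0,1]:\Theta_i(x_n(\theta),b)\le\theta\}$. This function is continuous and satisfies $B_i(b_n(\theta),\theta)=x_n(\theta)$. Define $\psi^n(y_n(t))=b_n(t)$ for $t\in[\theta_*,\theta^n]$, and let $\psi^n$ be constant below $y_n(\theta_*)$.

In state $\theta\ge\theta_*$, the opponent's equilibrium actions are the fixed points of $R(y)=r_j(B_i(\psi^n(y),\theta),\theta)$. Let $y=y_n(t)$ with $t\le\theta^n$. If $t>\theta$, then $t=\Theta_j(y,\psi_j(x_n(t)))$, and so $R(y)\le r_j(x_n(t),\theta)<y$. If $t<\theta$ and $y<1$, then $R(y)\ge r_j(x_n(t),\theta)>y$. If $y<y_n(\theta_*)$, then $R(y)\ge y_n(\theta_*)>y$. Hence the only fixed point is $y_n(\theta)$.

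The deviator's action is then $x_n(\theta)$. For $\theta>\theta^n$ this holds because $b_n(\theta^n)=1$ or $x_n(\theta^n)=1$. So every outcome gives him $\int W_i(x_n(\theta),\theta)\,dF$, which converges to $\int W_i(x^*(\theta),\theta)\,dF$. As in Appendix \ref{a:expost}, a monotone weak BBE must have $s_i(\theta)\in X_i(\theta)$ almost surely. By part 1 it is strong. \qed

\subsection{Proof of Proposition \ref{p:main}}\label{a:main}

In Steps 1--4 we fix a strong BBE. Let $\Gamma(\theta)$ be the set of equilibria $s$ of the biased game in state $\theta$ with $s_i\in X_i(\theta)$ for both players. Its graph is closed, so by Proposition \ref{p:expost} it is nonempty on the whole support of $F$.

\paragraph{Step 1: The outcome is continuous.}
We first show that $\Gamma(\theta)$ is a singleton. This argument works for any support $[\theta_*,\theta_+]$. Two distinct equilibria in the same state are strictly ordered in both coordinates. Suppose that $s<\bar s$ lie in $\Gamma(\theta)$, with $\bar s$ the largest element. Then $\theta<\theta_+$, and $\bar s$ is interior by Lemma \ref{l:max}(b). Each player earns the same at $s$ and at $\bar s$. By Lemmas \ref{l:max}(a) and \ref{l:indiff}(b), $\mu_1,\mu_2>0$ and $\mu_1\mu_2>1$ at $\bar s$.

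Take $\theta_n\downarrow\theta$ and $s^n\in\Gamma(\theta_n)$. By Lemma \ref{l:max}(c) and the closed graph, $s^n\ge\bar s$ and $s^n\to\bar s$. Since $\bar s$ is interior and the state is higher, $s^n\ne\bar s$. For large $n$ we have $\bar s_i\in D_i(\theta_n)$, because $\bar s_i>s_i\ge B_i(0,\theta)$. Playing $\bar s_i$ in state $\theta_n$ elicits at least $\bar s_j$. Hence
\[
\pi_i(s_i^n,s_j^n,\theta_n)\ge\pi_i(\bar s_i,\bar s_j,\theta_n),\qquad i=1,2 .
\]
Any limit point $d\ge0$ of $(s^n-\bar s)/\|s^n-\bar s\|$ therefore satisfies $d_2\ge\mu_1d_1$ and $d_1\ge\mu_2d_2$. This is impossible when $\mu_1\mu_2>1$.

So $\Gamma(\theta)=\{s(\theta)\}$, where $s$ is continuous and nondecreasing. Each coordinate increases strictly while it lies in $(0,1)$. With support $\Omega$, the path runs from $(0,0)$ to $(1,1)$, and Lemma \ref{l:max}(c) gives $X_i(\theta)=\{s_i(\theta)\}$ for every $\theta$.

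The biased game has no other equilibrium. Suppose that $s'$ is one in state $\theta$, with $s_1'>s_1(\theta)$. Let $t>\theta$ be the first state with $s_1(t)=s_1'$. Then $s_2(t)\ge s_2'$ and, by continuity from the left,
\[
\theta<t=\Theta_1(s_1',\psi_1(s_2(t)))\le\Theta_1(s_1',\psi_1(s_2')).
\]
So $B_1(\psi_1(s_2'),\theta)<s_1'$, a contradiction. The case $s_1'<s_1(\theta)$ is symmetric. Thus the outcome is $s(\theta)$ in every state.

\paragraph{Step 2: The Stackelberg bound.}
Let $U_i(\theta)$ be $i$'s equilibrium payoff. By Lemma \ref{l:max}(a) applied to player $j$,
\begin{equation}\label{e:wish}
\psi_j(s_i(t))\ge s_i(t)\quad\text{whenever } 0<s_j(t)<1 .
\end{equation}
We claim that $U_i(\theta)\ge\pi_i(x,B_j(x,\theta),\theta)$ for all $x\in D_i(\theta)$. If $s_j(\theta)=1$, player $i$ earns his highest feasible payoff. If $D_i(\theta)$ is a singleton, the claim follows from Lemma \ref{l:max}(a).

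Otherwise it suffices to show that $r_j(x,\theta)\ge B_j(x,\theta)$ for $x$ interior to $D_i(\theta)$. Write $x=s_i(t)$. If $0<s_j(t)<1$, use (\ref{e:wish}). If $s_j(t)=0$, then $x=B_i(0,t)>B_i(0,\theta)$, so $t>\theta$ and $B_j(x,\theta)\le B_j(x,t)\le s_j(t)=0$. If $s_j(t)=1$, then $x=B_i(1,t)<B_i(1,\theta)$, so $t<\theta$ and $s_j(\theta)=1$, which we have excluded. This proves part 4.

\paragraph{Step 3: The three phases.}
Let $\theta_0$ be the last state in which some action is zero. By Lemma \ref{l:max}(a), $s_i(\theta)=B_i(0,\theta)$ for both players when $\theta\le\theta_0$. Let $\theta_1$ be the first state, from $\theta_0$ on, in which some action $s_i$ or some perception $\psi_i(s_j)$ equals $1$. Let the leader $\ell$ be a player with $s_\ell(\theta_1)=1$ if there is one, and otherwise a player whose perception is $1$. Call the other player $f$. We claim that
\begin{equation}\label{e:top}
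s_\ell(\theta)=B_\ell(1,\theta),\qquad s_f(\theta)=B_f(s_\ell(\theta),\theta)\qquad\text{for }\theta\ge\theta_1 .
\end{equation}
In the first case this follows from Lemma \ref{l:max}(a). In the second case $\psi_\ell=1$ on $[s_f(\theta_1),1]$, which gives the first equation. For $\theta>\theta_1$ we have $s_f(\theta)>s_f(\theta_1)$, so (F) gives the second equation. It extends to $\theta_1$ by continuity.

For $\theta_0<\theta<\theta_1$ both actions are interior, and $0<s_j\le b_i=\psi_i(s_j)<1$ by (\ref{e:wish}). So each $s_i$ is interior to $D_i(\theta)$, and Lemma \ref{l:smooth} gives $\psi_i'(s_j)=M_j$. The path lies in the set $\{\Theta_i(s_i,\psi_i(s_j))=\theta,\ i=1,2\}$. At points of the path, the linearized equations of this set are $ds_i=\tau_i\,d\theta+\mu_j\,ds_j$. They are independent, and their solutions are the multiples of the vector field
\begin{equation}\label{e:field}
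\dot s_i=\tau_i+\mu_j\tau_j\quad(i=1,2),\qquad\dot\theta=1-\mu_1\mu_2 .
\end{equation}
By the implicit function theorem, the path on $[\theta_0,\theta_1]$ is an arc of an integral curve of (\ref{e:field}). The field is continuously differentiable near the active points, so integral curves are unique.

Along any integral curve, $\dot s_i=\rho_i\dot b_i+\tau_i\dot\theta$ gives
\begin{equation}\label{e:b}
\dot b_j=M_i\,\dot s_i .
\end{equation}
By (\ref{e:V}), $\dot U_i=G_i\dot\theta$. Hence, if $\theta_0<\theta_1$, then $U_i$ is continuously differentiable on $[\theta_0,\theta_1]$, with $U_i'=G_i$. Since the state increases along the arc, the arc lies in the compact set
\[
K=\{\,s_i\ge0\ \text{ and }\ s_j\le b_i\le1\ \text{ for } i=1,2,\quad \mu_1\mu_2\le1\,\}.
\]
Note that $\mu_i$ has the sign of $b_i-s_j$. So on $K$ both $\dot s_i$ are bounded below by a positive constant.

\paragraph{Step 4: Exits from $K$.}
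Define two closed subsets of $K$:
\[
L=\bigcup_{i=1,2}\{b_j=s_i,\ M_i\le1\},\qquad H=\{b_1=1\}\cup\{b_2=1\}\cup\{\mu_1\mu_2=1\}.
\]
We claim that the orbit of a point of $K$ stays in $K$ for some positive time iff the point is not in $L\cup H$. Put $\beta_j=b_j-s_i$, so that $\dot\beta_j=(M_i-1)\dot s_i$.

Outside $L\cup H$, the only constraints that can bind are $s_i\ge0$, and $\beta_j\ge0$ with $M_i>1$. Both become slack at once.

Suppose that $\beta_j=0$. If $M_i<1$, the orbit leaves $K$ at once. If $M_i=1$, then $\mu_j=0$ gives $(\dot s_i,\dot b_j,\dot\theta)=(\tau_i,\tau_i,1)$. By (R3), $\ddot\beta_j<0$, and again the orbit leaves.

If $\mu_1\mu_2=1$, the field is a positive multiple of $(1,\mu_1,0)$, and the orbit leaves by (R2).

Finally, suppose that $b_i=1$ and that the orbit stays in $K$ for a while. As $\dot b_i=M_j\dot s_j\ge0$ on $K$, we must have $M_j\equiv0$ during that time. Then $\beta_j\equiv0$, and so $M_i\equiv1$. The point is thus in $L$, which is a contradiction. This proves the claim.

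In particular, no state in $(\theta_0,\theta_1)$ corresponds to a point of $L\cup H$. So $\mu_1\mu_2<1$ there. Also $\beta_j>0$ there, since a zero of $\beta_j$ would be a minimum, and would have $M_i=1$. Moving in a direction $(1,m)$ with $\mu_1<m<1/\mu_2$ benefits both players. This proves parts 1--3.

\paragraph{Step 5: Uniqueness.}
Take two strong BBE, possibly for different distributions with support $\Omega$. Mark the second with tildes.

Suppose first that $\theta_0=\tilde\theta_0$. The paths agree up to this state. If an action equals $1$ there, (\ref{e:top}) determines the rest. Otherwise, by continuity from the right, the perceptions at $\theta_0$ solve $\Theta_i(s_i,b_i)=\theta_0$, so they agree as well. Both paths then follow the same integral curve until an action or a perception equals $1$, which may happen immediately. After that, (\ref{e:top}) determines both. So $s=\tilde s$.

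Now suppose that $\theta_0<\tilde\theta_0$, and put $u_i=U_i-\tilde U_i$. For $\theta\in(\theta_0,\tilde\theta_0]$, the profile $\tilde s$ consists of the lowest undominated actions. Hence $U_i\ge W_i(\tilde s_i,\theta)\ge\tilde U_i$. Since $X_i(\theta)=\{s_i(\theta)\}$, equality would force $s=\tilde s$. This is impossible, because $s$ is positive and $\tilde s$ has a zero coordinate. So $u_1,u_2>0$ at $\tilde\theta_0$.

For $\theta\ge\theta_1$, (\ref{e:top}) and Step 2 give $u_\ell\le0$. For $\theta\ge\tilde\theta_1$, the follower of the second equilibrium earns the most that he can earn at any undominated profile, so $u_{\tilde f}\le0$. There is therefore a first state $t>\tilde\theta_0$ at which $\min\{u_1,u_2\}=0$, and $t\le\min\{\theta_1,\tilde\theta_1\}$. On $[\tilde\theta_0,t]$ both paths are arcs of integral curves in $K$. Say that $u_1(t)=0\le u_2(t)$. There are three cases.
\begin{enumerate}
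\item If $s_1(t)=\tilde s_1(t)$, then $s(t)=\tilde s(t)$ because $\partial_y\pi_1>0$. Following the integral curve backward gives $s(\tilde\theta_0)=\tilde s(\tilde\theta_0)$, which we have excluded.
\item If $s_1(t)<\tilde s_1(t)$, Lemma \ref{l:indiff}(b) gives $\mu_1\mu_2>1$ at $\tilde s(t)$. But this point lies in $K$.
\item If $s_1(t)>\tilde s_1(t)$, Lemma \ref{l:indiff}(a) shows that the left derivative of $u_1$ at $t$ is positive. But $u_1>0$ just before $t$.
\end{enumerate}
Each case is contradictory, so the outcome is unique.

\paragraph{Step 6: Construction of an equilibrium.}
Label the players so that $\Theta_1(0,0)\le\Theta_2(0,0)$. If $\Theta_1(1,0)\le\Theta_2(0,1)$, then in every state some player has only one undominated action. Undistorted beliefs then form a strong BBE, by Proposition \ref{p:expost}. So assume that $\Theta_2(0,1)<\Theta_1(1,0)$.

Let $t^N$ be the unique solution of $t=\Theta_2(0,B_1(0,t))$. The last assumption gives $B_1(0,t^N)<1$, and the labeling gives $t^N\ge\Theta_1(0,0)$. Hence $t^N>\underline t:=\max_i\Theta_i(0,1)$. For $t\in[\underline t,t^N]$ consider the starting point
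\[
p(t)=(s_1,s_2,\theta)=(B_1(0,t),\,0,\,t).
\]
It is active and satisfies $b_1\ge s_2$ and $b_2\ge s_1$. At $t^N$ both inequalities are equalities, so $p(t^N)\in L\setminus H$. At $\underline t$ some $b_i$ equals $1$. Let $t^H<t^N$ be the largest $t$ at which some $b_i=1$ or $\mu_1\mu_2\ge1$. Then $p$ maps $[t^H,t^N]$ continuously into $K$, and $p(t^H)\in H$.

Let $T(t)$ be the length of the longest initial time interval on which the orbit of $p(t)$ stays in $K$. It is finite, because $\dot s_1$ is bounded below on $K$. By Step 4, it is the first time at which the orbit meets $L\cup H$.

The function $T$ is continuous. For each $\varepsilon>0$, the orbit is outside the closed set $K$ at some time before $T(t)+\varepsilon$, and so are nearby orbits. Up to time $T(t)-\varepsilon$ it avoids the closed set $L\cup H$, and so do nearby orbits.

The exit point thus depends continuously on $t$. The parameters that exit in $L$ and those that exit in $H$ form two nonempty closed sets that cover $[t^H,t^N]$. Some parameter, which we call $\theta_0$, belongs to both.

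Let $\theta_1$ be the state at its exit point. As that point is in $L$, we can name the players $\ell$ and $f$ so that $b_f=s_\ell$ and $M_\ell\le1$ there. Then $\mu_f=0$. As the point is also in $H$, either $b_\ell=1$ or $s_\ell=b_f=1$. So (\ref{e:top}) holds at $\theta_1$. Along the whole arc $\mu_1\mu_2<1$, so the state parametrizes it.

Define $\psi_i(s_j)=b_i$ along the arc, which may be a single point. Extend both beliefs as constants below its start. Above its end, let $\psi_\ell$ be constant and let $\psi_f(x)=x$. By (\ref{e:b}) these beliefs are monotone and piecewise continuously differentiable.

Let $s(\theta)$ be $(B_1(0,\theta),0)$ for $\theta\le\theta_0$, follow the arc on $[\theta_0,\theta_1]$, and be given by (\ref{e:top}) afterward. This is a continuous nondecreasing outcome of $\psi$. For $\theta\le\theta_0$ this uses the fact that $b_1=0$ or $s_1=0$ at $p(\theta_0)$. By construction,
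\begin{equation}\label{e:corner}
s_j(\theta)\in\{0,1\}\quad\text{implies}\quad s_i(\theta)=B_i(s_j(\theta),\theta).
\end{equation}

\paragraph{Step 7: Verification.}
By Proposition \ref{p:expost} it remains to show that $s_i(\theta)\in X_i(\theta)$ in every state. If $s_j(\theta)=1$, this follows from (\ref{e:corner}). Otherwise, we show that on $D_i(\theta)$ the Lipschitz function $W_i(\cdot,\theta)$ rises up to $s_i(\theta)$ and falls after it.

Let $x$ be interior to $D_i(\theta)$, and write $x=s_i(t)$. The state $t$ is unique, and $\theta-t$ has the sign of $s_i(\theta)-x$. As in Step 2, (\ref{e:corner}) gives $s_j(t)<1$. Hence $r_j(x,\theta)\le\max\{s_j(t),s_j(\theta)\}<1$.

Suppose that $r_j(x,\theta)=0$. If $t\le\theta$, then $s_j(t)=0$ and $x=B_i(0,t)\le B_i(0,\theta)$, which is false. So such actions lie above $s_i(\theta)$. On them $W_i(\cdot,\theta)=\pi_i(\cdot,0,\theta)$, which is decreasing on $D_i(\theta)$.

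Suppose that $r_j(x,\theta)>0$. If $s_j(t)=0$, then $x=B_i(0,t)>B_i(0,\theta)$, so $t>\theta$ and $r_j(x,\theta)=0$, which is false. Hence $s(t)$ is interior and $t>\theta_0$. With $b=\psi_j(x)$, the points $(x,b,t)$ and $(x,b,\theta)$ are active, and so are those in between. For $t\ne\theta_1$,
\[
\partial_xW_i(x,\theta)=\partial_bV_i\,\big[\psi_j'(x)-M_i(x,b,\theta)\big].
\]
If $t<\theta_1$, then $\psi_j'(x)=M_i(x,b,t)$ by (\ref{e:b}). The same equality holds if $t>\theta_1$ and $i=f$, since both sides are zero. In these cases (R1) shows that $\partial_xW_i$ has the sign of $\theta-t$, as required.

Finally, let $t>\theta_1$ and $i=\ell$. Then $x=B_\ell(1,t)<B_\ell(1,\theta)$, so $\theta>t$. Between $\theta_1$ and $t$ the path has $b_\ell=1$ and $b_f=s_\ell$, so it moves in the direction considered in (R3). Since $M_\ell\le1$ at $\theta_1$, (R3) keeps $M_\ell\le1$ up to $t$. By (R1),
\[
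M_\ell(x,b,\theta)<M_\ell(x,b,t)\le1=\psi_f'(x).
\]
So $\partial_xW_\ell>0$, as required. The construction does not involve $F$, and the proof is complete. \qed

\subsection{Proof of Proposition \ref{p:sym}}\label{a:sym}

\textbf{Part 1.} Exchanging the players turns a strong BBE into another one, so $s_1^*=s_2^*=:\sigma$ by Proposition \ref{p:main}. Then $\sigma(\theta_0)=0$. For $\theta>\theta_0$ with $\theta\ge\theta_1$, (\ref{e:top}) gives $\sigma=B(1,\theta)=B(\sigma,\theta)>0$, which forces $\sigma=1$. So the middle phase covers all actions in $(0,1)$. There each $\psi_i$ solves $\psi'=\Phi(z,\psi)$ and exceeds the identity. Hence $\psi_i(1)=1$ and $\psi_i=\psi^*$.

It follows that $h(z)=\Theta(z,\psi^*(z))$ is strictly increasing with complements. With substitutes this is immediate. So $\sigma^*$ is well defined: it is the inverse of $h$, truncated at $0$ and $1$.

\medskip\noindent\textbf{Part 2, existence.} With complements, the equilibrium of Proposition \ref{p:main} is optimal in every state, so it is a strong BBE for any $F$.

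With substitutes, $D(\theta)=\{1\}$ for $\theta\ge\Theta(1,1)$. For the other states in the support, $m=B(1,\theta)$ lies in $(0,1)$. Every $x\in D(\theta)$ satisfies $\psi^*(x)\ge x\ge m$. Best replies have slope above $-1$, so $m\le r(x,\theta)\le B(m,\theta)<1$. Hence, for $x$ interior to $D(\theta)$ and $b=\psi^*(x)$,
\[
\partial_xW(x,\theta)=\partial_bV\,\big[M(x,b,h(x))-M(x,b,\theta)\big].
\]
By (R1) this has the sign of $\theta-h(x)$. So $\sigma^*(\theta)\in X(\theta)$, and Proposition \ref{p:expost} applies.

\medskip\noindent\textbf{Part 2, uniqueness.} Take a symmetric BBE of the stated kind, with belief $\psi$. Its action agrees almost surely with a continuous nondecreasing function $\sigma$ that satisfies $\sigma=B(\psi(\sigma),\theta)$ and $\sigma(\theta)\in X(\theta)$ on the whole support. With complements this follows from Proposition \ref{p:expost}(2) and Step 1 above. With substitutes it follows from Proposition \ref{p:expost}(1) and the closed graph of $X$, because $\Theta(z,\psi(z))$ is continuous and strictly increasing.

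With complements, Lemma \ref{l:max}(a) gives $\sigma\ge B(\sigma,\theta)$, with equality if $\sigma=1$. With substitutes, $\sigma\le B(\sigma,\theta)$. Otherwise, moving down to $B(\sigma,\theta)$ would be a better reply and would not lower the opponent's action. In both cases $\psi(\sigma)\ge\sigma$ when $\sigma$ is interior, and $\sigma=1$ only if $\theta\ge\Theta(1,1)$. Thus $\sigma(\theta_*)\in(0,1)$, the path covers $[\sigma(\theta_*),1]$, and $\psi(1)=1$.

Suppose that $\psi(z)=1$ for some $z\in[\sigma(\theta_*),1)$. Then $\psi$ is constant on $[z,1]$. By (F), every $z'\in(z,1)$ is a best reply to itself in the state in which it is played. This gives $\psi(z')=z'<1$, a contradiction.

So $0<\psi<1$ on $(\sigma(\theta_*),1)$, and Lemma \ref{l:smooth} gives $\psi'=\Phi(z,\psi)$ there. Therefore $\psi=\psi^*$ on $[\sigma(\theta_*),1]$, and $\sigma=\sigma^*$. \qed

\subsection{Verification of Example \ref{x:reg}}\label{a:reg}

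\textbf{Input games.} Here $\rho_i=c_i/\kappa_i$, $\tau_i=1/\kappa_i$, and
\[
\mu_i=\frac{\kappa_is_i-\theta-\alpha_i-c_is_j}{e_i+c_is_i}=\frac{c_i(b_i-s_j)}{e_i+c_is_i}\le\frac{c_i}{e_i}.
\]
Raising $\theta$ with $s_i$ and $b_j$ fixed raises $s_j$ and lowers $\mu_i$, which gives (R1). Along $i$'s indifference curve, $d\mu_i/ds_i=(\kappa_i-2c_i\mu_i)/(e_i+c_is_i)>0$. Applying this to both players gives (R2). In the direction of (R3), $b_i$ is fixed and both actions rise, so the positive number $\mu_i$ falls.

\medskip\noindent\textbf{Weak interaction.} All estimates are uniform over active points as $\varepsilon\to0$. At such points $\partial_xv_i=O(\varepsilon)$, and
\[
\mu_i=\frac{\partial_xw_i(s_i,b_i)-\partial_xw_i(s_i,s_j)}{\partial_yw_i(s_i,s_j)}
\]
is bounded. The numbers $\tau_i$ and $|\rho_i|/\varepsilon$ are bounded above and away from zero. As a function of $(s_i,b_i,\theta)$, the ratio $\rho_i/\varepsilon$ has bounded derivatives. Differentiating the definition of $M_i$ gives
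\[
\rho_j\,\partial_\theta M_i=-\frac{\partial_{x\theta}v_i}{\varepsilon\,\partial_yw_i}+O(1)<0 .
\]
This is (R1), and the slope condition for substitutes is immediate.

With complements, $d\mu_i/ds_i=-\partial_{xx}v_i/(\varepsilon\,\partial_yw_i)+O(1)>0$ along $i$'s indifference curve, which gives (R2). If $M_i=1$, then $\mu_i=O(\varepsilon)$ and so $b_i-s_j=O(\varepsilon)$. In the direction of (R3), $b_i$ is fixed and $ds_j=\tau_j+\rho_j\tau_i$. Hence
\[
\rho_j\,dM_i=d\mu_i-d\rho_j=-\tau_j\,\frac{\partial_{xy}w_i}{\partial_yw_i}+O(\varepsilon)<0 . \qquad\qed
\]

\end{document}
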